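\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Lagrange multipliers for fractional gradient constraints]{On the integrability and uniqueness of Lagrange multipliers for fractional gradient constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
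Variational inequalities with a constraint on the Riesz fractional gradient, the $\sigma$-gradient ($0<\sigma<1$), are known to have Lagrange multipliers in the dual of $L^\infty$. We prove that the multiplier can be taken to be a function, and that this function is unique, when the domain and the coefficients are Lipschitz, the threshold is constant or, more generally, regular and fractionally superharmonic, and the source is H\"older continuous of exponent greater than $1-\sigma$. The multiplier vanishes outside the domain, is locally bounded inside it and belongs to $L^p$ for some $p>1$. We also prove the interior regularity of the solution and the existence of $L^p$ transport densities for the fractional Monge--Kantorovich problem. Examples show that the exponent $1-\sigma$ is sharp in dimension at least two, that smoothness of the threshold is not sufficient and that, unlike in the case $\sigma=1$, the multiplier may be unbounded for constant data in a ball.
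\end{abstract}

\maketitle

\section{Introduction}

Shieh and Spector \cite{SS} founded a class of fractional partial differential equations on the distributional Riesz fractional gradient of order $\sigma\in(0,1)$, and Rodrigues and Santos \cite{RS} began the study of the problems in which the modulus of this $\sigma$-gradient is constrained. Throughout the paper we write $\alpha=1-\sigma$. If $I_\alpha$ is the convolution with the Riesz kernel $\gamma_{N,\alpha}|x|^{\alpha-N}$ in $\R^N$, $N\ge1$, the $\sigma$-gradient is $D^\sigma v=D(I_\alpha v)$ and, for regular $v$,
\begin{equation}\label{dsigma}
D^\sigma v(x)=(N-\alpha)\gamma_{N,\alpha}\int_{\R^N}\big(v(x)-v(y)\big)\frac{x-y}{|x-y|^{N+\sigma+1}}\,dy .
\end{equation}
The inverse of $I_\alpha$ is the fractional Laplacian
\begin{equation}\label{L}
L\psi(x)=(-\Delta)^{\frac\alpha2}\psi(x)=c_{N,\alpha}\int_{\R^N}\frac{\psi(x)-\psi(y)}{|x-y|^{N+\alpha}}\,dy .
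\end{equation}
This integral converges absolutely if $\psi$ is bounded and, near $x$, H\"older continuous of exponent greater than $\alpha$.

Let $\Omega\subset\R^N$ be a bounded domain with Lipschitz boundary, and let $H^\sigma_0(\Omega)$ be the closure of $\C^\infty_0(\Omega)$ in $H^\sigma(\R^N)$. It consists of the functions of $H^\sigma(\R^N)$ that vanish outside $\Omega$. As in \cite{RS}, we put
\[
\Upsilon^\sigma_\infty(\Omega)=\big\{v\in H^\sigma_0(\Omega):D^\sigma v\in L^\infty(\R^N)^N\big\},\quad
\K_g^\sigma=\big\{v\in H^\sigma_0(\Omega):|D^\sigma v|\le g\text{ a.e.}\big\}.
\]
For a bounded, measurable and uniformly positive definite matrix $A$, a bounded threshold $g\ge\nu>0$ and, for instance, $f\in L^2(\Omega)$, the variational inequality
\begin{equation}\label{iv}
u\in\K_g^\sigma:\qquad\int_{\R^N}AD^\sigma u\cdot D^\sigma(v-u)\ge\int_\Omega f(v-u),\qquad\forall v\in\K_g^\sigma,
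\end{equation}
has a unique solution. Under the same assumptions, \cite[Theorem 3.1]{RS} gives a pair $(\lambda,u)\in L^\infty(\R^N)'\times\Upsilon^\sigma_\infty(\Omega)$ such that
\begin{subequations}\label{lm}
\begin{align}
\label{lm1}
&\langle\lambda,D^\sigma u\cdot D^\sigma v\rangle+\int_{\R^N}AD^\sigma u\cdot D^\sigma v=\int_\Omega fv,\qquad\forall v\in\Upsilon^\sigma_\infty(\Omega),\\
\label{lm2}
&|D^\sigma u|\le g\ \text{ a.e.},\qquad\lambda\ge0,\qquad\big\langle\lambda,(g-|D^\sigma u|)\varphi\big\rangle=0,\quad\forall\varphi\in L^\infty(\R^N).
\end{align}
\end{subequations}
In every such pair $u$ is the solution of \eqref{iv}. The multiplier $\lambda$ is only a charge, that is, a finitely additive measure. Azevedo, Rodrigues and Santos \cite{ARS1,ARS2} extended this theorem, reaching degenerate operators and integrable data, and studied the limit $\sigma\to1$. Their multipliers are also charges.

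Much more is known for $\sigma=1$. Brezis \cite{Brezis} found a unique bounded multiplier for the elastoplastic torsion problem, where $f$ and $g$ are constant. Transport densities in $L^p$ were obtained in \cite{DP,DEP,San}, and multipliers in $L^p$ for thresholds with $\Delta g^2\le0$ in \cite{AS}. We know of no earlier result for $\sigma<1$ that gives a multiplier which is a function, or its uniqueness. One difficulty is that the constraint is imposed on all of $\R^N$, so that $\lambda$ could concentrate on $\partial\Omega$ or outside $\overline\Omega$.

In this work we prove both properties, assuming that
\begin{subequations}\label{hyp}
\begin{align}
\label{hA}&A\in W^{1,\infty}(\R^N)^{N\times N},\qquad A(x)\xi\cdot\xi\ge a_*|\xi|^2,\quad a_*>0,\\
\label{hg}&g\in W^{2,\infty}(\R^N),\qquad g\ge\nu>0,\qquad Lg\ge0\ \text{ in }\R^N,\\
\label{hf}&f\in\C^{0,\beta}(\overline\Omega),\qquad 1-\sigma<\beta\le1 .
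\end{align}
\end{subequations}
The matrix $A$ need not be symmetric. Condition \eqref{hg} holds for constant thresholds and for $g=\nu+I_\alpha\varphi$ with $0\le\varphi\in\C^\infty_0(\R^N)$. We use the notation
\[
d(x)=\dist(x,\partial\Omega),\qquad\Omega_r=\{x\in\Omega:d(x)\ge r\},\qquad m_f=1+\|f\|_{\C^{0,\beta}(\overline\Omega)},
\]
and we set $\tau=\sigma$ in general, and $\tau=\frac{1+\sigma}2$ if $\partial\Omega$ is of class $\C^{1,1}$.

In Section \ref{s2} we show that the constraint is never active outside $\overline\Omega$, we bound the mass of any multiplier near $\partial\Omega$, and we prove that $D^\sigma u\in W^{1,q}_{loc}(\Omega)^N$ for all $q<\infty$.

Section \ref{s3} contains the main result, Theorem \ref{main}: problem \eqref{lm} has exactly one solution with $\lambda\in L^1(\R^N)$. This $\lambda$ vanishes outside $\Omega$ and there are $p>1$, $k>0$ and $C>0$, independent of $f$, such that
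\begin{equation}\label{est}
\|\lambda\|_{L^p(\Omega)}\le Cm_f,\qquad\lambda\le Cm_f\,d^{-k}\ \text{ a.e. in }\Omega,\qquad\int_{\Omega\setminus\Omega_r}\lambda\le Cm_f\,r^\tau\log\tfrac1r,
\end{equation}
for $0<r\le\frac12$. The central observation is that the maximum principle for $L$ forces $u$ to increase, at a uniform rate, along the transport rays of $I_\alpha u$. Hence no ray joins two boundary points, and the mass carried by each ray is controlled from inside $\Omega$. The uniqueness comes from the unique continuation property of Riesz potentials.

Several tools are borrowed. The passage between fractional and classical gradients through $I_\alpha$ and $L$ was used systematically by Kreisbeck and Sch\"onberger \cite{KS1}. The localised translations of Proposition \ref{layer} are those of Savar\'e \cite{Sav}. Theorem \ref{reg} rests on a local form of the regularisation method of Brezis and Stampacchia \cite{BS} (see \cite{Wil} for variable thresholds). Estimating a transport density from the nearer end of each ray is an idea of the classical theory \cite{DP,San}.

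In Section \ref{s4} we treat the case $A=0$, in which the charges of \cite{ARS2} are replaced by transport densities in $L^p$, and the quasi-variational inequality. Our assumptions are stronger than those of \cite{RS,ARS2}, and Section \ref{s5} shows that restrictions on $f$ and $g$ are unavoidable. An integrable multiplier may not exist if $\beta=1-\sigma$ and $N\ge2$, or if the condition $Lg\ge0$ is omitted. Moreover, in \eqref{est} the exponent $\frac{1+\sigma}2$ cannot be increased, and in general $p$ has to be smaller than $\frac2{1-\sigma}$. We do not determine the best value of $p$.

\section{Regularity for the variational inequality with $\sigma$-gradient constraint}\label{s2}

In this section and the next we assume \eqref{hyp} and we fix a solution $(\lambda,u)$ of \eqref{lm}, with $\lambda\in L^\infty(\R^N)'$. The letters $c$ and $C$ denote positive constants depending only on $N$, $\sigma$, $\beta$, $\Omega$, $A$ and $g$. We extend $f$ to a compactly supported function with $\|f\|_{\C^{0,\beta}(\R^N)}\le Cm_f$.

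The elements of $\Upsilon^\sigma_\infty(\Omega)$ are continuous in $\R^N$, by the fractional Morrey embedding (see \cite[Theorem 2.2]{SS} and \cite[Proposition 2.1]{RS}). Therefore
\[
w=I_\alpha u
\]
is a bounded Lipschitz function, which tends to zero at infinity and is smooth outside $\overline\Omega$, with $Dw=D^\sigma u$ and $Lw=u$. From \eqref{L},
\[
|u(x)-u(x')|\le C\int_{\R^N}\frac{\min\{|y|,|x-x'|\}}{|y|^{N+\alpha}}\,dy=C|x-x'|^\sigma .
\]
Consequently
\begin{equation}\label{basic}
|u|\le Cd^\sigma,\qquad|u|+|w|\le C,\qquad|Dw(x)|\le C(1+|x|)^{-N-\sigma}.
\end{equation}
By \eqref{lm2}, a factor $|Dw|$ can always be replaced by $g$ under the action of $\lambda$. The choice $v=u$ in \eqref{lm1} then gives
\begin{equation}\label{mass}
\|\lambda\|_{L^\infty(\R^N)'}=\langle\lambda,1\rangle\le\nu^{-2}\langle\lambda,|Dw|^2\rangle\le Cm_f .
\end{equation}

Using \eqref{basic}, we fix $R$, independent of $f$, such that $\overline\Omega\subset B_R$ and $|Dw|\le\frac\nu2$ outside $B_R$. We put
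\[
c_0=\frac{\nu\,c_{N,\alpha}}4\int_{|y|>2R+4}\frac{dy}{|y|^{N+\alpha}} .
\]
Let $\psi$ be bounded, and H\"older continuous of exponent greater than $\alpha$ near a point $x\in B_{R+2}$. Formula \eqref{L} yields the following form of the maximum principle:
\begin{equation}\label{mp}
\psi\ge0\text{ a.e.},\quad\psi\ge\tfrac\nu2\text{ outside }B_{R+2},\quad\psi(x)=0\qquad\Longrightarrow\qquad L\psi(x)\le-2c_0 .
\end{equation}

\begin{prop}\label{ext}
We have $g-|Dw|\ge c\min\{1,d\}^{1-\tau}$ in $\R^N\setminus\overline\Omega$.
\end{prop}
\begin{proof}
It suffices to consider points of $B_R$. Given a unit vector $e$, let $\psi=g-e\cdot Dw$. Outside $\overline\Omega$ we have $L\psi=Lg-e\cdot Du=Lg\ge-c_0$, so \eqref{mp} shows that $\psi>0$ in $B_{R+2}\setminus\overline\Omega$.

Suppose that $\overline{B_r(y)}\subset B_{R+2}\setminus\overline\Omega$, and let $b(x)=(r^2-|x-y|^2)_+^{\alpha/2}$. In $B_r(y)$ the function $Lb$ is a positive constant $b_0$, which depends only on $N$ and $\alpha$ (see \cite{Get}). Let $m$ be the largest number such that $mb\le\psi$ in $\overline{B_r(y)}$. Then $\psi-mb$ vanishes at some point of the open ball, and \eqref{mp} gives $-c_0-mb_0\le-2c_0$. Thus
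\begin{equation}\label{hopf}
\psi(x)\ge\frac{c_0}{b_0}\,\big(r^2-|x-y|^2\big)^{\frac\alpha2},\qquad x\in B_r(y).
\end{equation}
Taking $y=x$ and $r=\frac12\min\{1,d(x)\}$, and then minimising in $e$, we obtain the statement with $1-\tau=\alpha$.

If $\partial\Omega$ is $\C^{1,1}$, there is $r_1\in(0,1)$ such that each exterior point $x$ with $d(x)<r_1$ lies in an exterior tangent ball $B_{r_1}(y)$ with $|x-y|=r_1-d(x)$. Letting $r\uparrow r_1$ in \eqref{hopf}, we obtain the exponent $1-\tau=\frac\alpha2$.
\end{proof}

For $\phi\in\C^\infty_0(\R^N)$ and $v\in H^\sigma(\R^N)$, formula \eqref{dsigma} and density give
\begin{equation}\label{leib}
D^\sigma(\phi v)=\phi D^\sigma v+T_\phi v,\qquad T_\phi v(x)=\int_{\R^N}k_x(y)v(y)\,dy,
\end{equation}
where $k_x(y)=(N-\alpha)\gamma_{N,\alpha}(\phi(x)-\phi(y))(x-y)|x-y|^{-N-\sigma-1}$. This kernel satisfies
\[
|k_x(y)|\le C_\phi\min\big\{|x-y|^{\alpha-N},|x-y|^{-N-\sigma}\big\},\qquad|Dk_x(y)|\le C_\phi|x-y|^{-N-\sigma}.
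\]
In particular, $T_\phi$ is bounded on $L^q(\R^N)$ for $1\le q\le\infty$. We write $v_h=v(\cdot+h)$.

\begin{lemma}\label{comm}
If $0<|h|=r\le\frac12$, then $\|T_\phi(u-u_h)\|_{L^\infty(\R^N)}\le C_\phi\,r\log\frac1r$.
\end{lemma}
\begin{proof}
Fix $x$. With a cutoff function at scale $r$, write $k_x=k'+k''$, where $k'$ is supported in $B_{2r}(x)$ and $k''$ vanishes in $B_r(x)$. Since $|u-u_h|\le Cr^\sigma$, the contribution of $k'$ is at most $C_\phi r^{\alpha+\sigma}=C_\phi r$. The kernel $k''$ is integrable and $|Dk''(y)|\le C_\phi(r+|x-y|)^{-N-\sigma}$. Its contribution is therefore
\[
\Big|\int_{\R^N}\big(k''(y)-k''(y-h)\big)\big(u(y)-u(x)\big)\,dy\Big|\le C_\phi\,r\int_{\R^N}\frac{\min\{1,|y|^\sigma\}}{(r+|y|)^{N+\sigma}}\,dy\le C_\phi\,r\log\tfrac1r .\qedhere
\]
\end{proof}

Since $\partial\Omega$ is Lipschitz, it is covered by finitely many open balls $U_j$ for which there are unit vectors $\xi_j$ and numbers $\kappa,r_0\in(0,\frac12)$ with
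\begin{equation}\label{cone}
B_{2\kappa r}(x+r\xi_j)\cap\Omega=\emptyset,\qquad\forall x\in U_j\setminus\Omega,\quad0<r<r_0 .
\end{equation}
We fix nonnegative functions $\phi_j\in\C^\infty_0(U_j)$ whose sum is $1$ near $\partial\Omega$.

\begin{prop}\label{layer}
For $0<r\le\frac12$ we have $\big\langle\lambda,\one_{\R^N\setminus\Omega_r}\big\rangle\le Cm_f\,r^\tau\log\frac1r$.
\end{prop}
\begin{proof}
By Proposition \ref{ext} and \eqref{lm2}, $\lambda$ gives no mass to the set $\{x\notin\Omega:d(x)\ge r\}$. It remains to estimate $\langle\lambda,\one_{\{d<r\}}\rangle$ and, by \eqref{mass}, we may suppose that $r$ is small.

Let $\phi=\phi_j$ and $h=r\xi_j$. By \eqref{cone} and \eqref{leib}, the function $v=\phi(u-u_h)$ belongs to $\Upsilon^\sigma_\infty(\Omega)$. We use it in \eqref{lm1}. Lemma \ref{comm}, \eqref{basic} and \eqref{mass} give
\begin{equation}\label{test}
\big\langle\lambda,\phi Dw\cdot D(w-w_h)\big\rangle\le\int_{\R^N}fv-\int_{\R^N}\phi ADw\cdot D(w-w_h)+Cm_f\,r\log\tfrac1r .
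\end{equation}
As $\beta>\alpha$, we have $\|L(\phi f)\|_{L^1(\R^N)}\le Cm_f$, so that
\[
\int_{\R^N}fv=\int_{\R^N}L(\phi f)\,(w-w_h)\le Cm_f\,r .
\]
Let $S$ and $B$ be the symmetric and the antisymmetric parts of $A$. The matrix $\phi S$ is nonnegative, Lipschitz and compactly supported. By convexity and a change of variables,
\[
\int_{\R^N}\phi SDw\cdot D(w-w_h)\ge\frac12\int_{\R^N}\big(\phi S-(\phi S)_{-h}\big)Dw\cdot Dw\ge-Cr .
\]
The distribution $\dv(\phi BDw)=\sum_{i,l}\partial_i(\phi B_{il})\partial_lw$ is a bounded function with compact support. Hence $|\int\phi BDw\cdot D(w-w_h)|\le Cr$, and the right-hand side of \eqref{test} is at most $Cm_f\,r\log\frac1r$.

The left-hand side of \eqref{test} is at least
\[
\big\langle\lambda,\phi\,g\,(g-|Dw_h|)\big\rangle\ge\nu\big\langle\lambda,\phi\,(g-|Dw|)_h\big\rangle-Cm_f\,r .
\]
Here $(g-|Dw|)_h\ge0$ a.e. If $x\in\supp\phi$ and $d(x)<\kappa r$, we apply \eqref{cone} to a nearest boundary point and find that $x+h\notin\overline\Omega$ and $d(x+h)\ge\kappa r$. Proposition \ref{ext} now gives
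\[
r^{1-\tau}\big\langle\lambda,\phi_j\one_{\{d<\kappa r\}}\big\rangle\le Cm_f\,r\log\tfrac1r ,
\]
and we conclude by summing in $j$.
\end{proof}

Inside $\Omega$, the function $w$ solves a problem with a classical gradient constraint.

\begin{lemma}\label{local}
There is a function $H$ with $|H|\le Cm_f\,d^{-N-1}$ in $\Omega$ such that
\begin{equation}\label{loceq}
\langle\lambda,Dw\cdot D\zeta\rangle+\int_\Omega ADw\cdot D\zeta=\int_\Omega H\zeta
\end{equation}
for every Lipschitz function $\zeta$ with compact support in $\Omega$.
\end{lemma}
\begin{proof}
Let $x_0\in\Omega$ and $\rho=\frac14\min\{1,d(x_0)\}$, and suppose that $\supp\zeta\subset B_\rho(x_0)$. Take $\chi\in\C^\infty_0(B_{3\rho}(x_0))$ with $0\le\chi\le1$, $\chi=1$ in $B_{2\rho}(x_0)$ and $|D\chi|\le C/\rho$. The function $\psi=(1-\chi)L\zeta$ is smooth, belongs to $H^1(\R^N)$ and satisfies $|\psi|+\rho|D\psi|\le C\rho^{-N-\alpha}\|\zeta\|_{L^1}$. By \eqref{dsigma},
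\[
|D^\sigma\psi|\le C\rho^{-N-1}\|\zeta\|_{L^1}.
\]
Since $L\zeta\in H^\sigma(\R^N)$ and $D^\sigma L\zeta=D\zeta$, the function $v=\chi L\zeta$ is in $\Upsilon^\sigma_\infty(\Omega)$ and $D^\sigma v=D\zeta-D^\sigma\psi$. Moreover,
\[
\Big|\int_\Omega fv\Big|=\Big|\int_{\R^N}L(\chi f)\,\zeta\Big|\le Cm_f\,\rho^{-1}\|\zeta\|_{L^1}.
\]
By \eqref{lm1}, \eqref{basic} and \eqref{mass}, the modulus of the left-hand side of \eqref{loceq} is at most $Cm_f\,\rho^{-N-1}\|\zeta\|_{L^1}$. So it is represented by a bounded function in $B_\rho(x_0)$, and a partition of unity completes the proof.
\end{proof}

\begin{thm}\label{reg}
Under the assumptions \eqref{hyp}, the solution $u$ of \eqref{iv} satisfies
\begin{equation}\label{divest}
|\dv(AD^\sigma u)|\le Cm_f\,d^{-N-1}\quad\text{in }\Omega .
\end{equation}
Moreover, $D^\sigma u\in W^{1,q}_{loc}(\Omega)^N$ for all $q<\infty$, $u\in\C^{1,\theta}_{loc}(\Omega)$ for all $\theta<\sigma$, and $Du=L(Dw)$ at every point of $\Omega$.
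\end{thm}
\begin{proof}
Fix $x_0\in\Omega$ and $\rho=\frac14\min\{1,d(x_0)\}$. Let $K=C_*m_f\,\rho^{-N-1}$, where $C_*$ is a large constant. Take $\eta\in\C^\infty_0(B_{\rho/2}(x_0))$ with $0\le\eta\le1$, $\eta=1$ in $B_{\rho/4}(x_0)$ and $|D\eta|\le C/\rho$.

\smallskip
\emph{Step 1: an auxiliary equation.} Choose $\chi_0\in\C^\infty_0(\R^N)$ with $0\le\chi_0\le1$, $\chi_0=1$ in $B_R$ and $|wD\chi_0|\le\frac\nu2$. In Steps 1--3 we replace $w$, $g$ and $A$ by
\[
\chi_0w,\qquad\chi_0g+(1-\chi_0)\nu,\qquad\chi_0A+(1-\chi_0)a_*I .
\]
Nothing changes in $\Omega$, and we still have $|Dw|\le g$, $g\ge\nu$ and \eqref{hA}. The new functions are constant outside a compact set, so we regard them, and $\eta$, as functions on a large flat torus $\T$.

For $0<\eps<1$, let $w_\eps$, $g_\eps$ and $A_\eps$ be their mollifications at scale $\eps^2$, and let $S_\eps$ be the symmetric part of $A_\eps$. Then $|Dw_\eps|\le g_\eps$ and $|w_\eps-w|+|g_\eps-g|+|A_\eps-A|\le C\eps^2$. We consider in $\T$ the equation
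\begin{equation}\label{aux}
S_\eps:D^2z=MQ\tanh t,
\end{equation}
where
\[
M=\frac K{\eta^2+\eps},\qquad Q=\Big(1+\frac{|Dz|^2}{g_\eps^2}\Big)^{\frac12},\qquad t=\frac{z-w_\eps}\eps .
\]
By the maximum principle, the solutions of $S_\eps:D^2z-(1-s)z=sMQ\tanh t$, for $0\le s\le1$, satisfy $|z|\le\|w_\eps\|_{L^\infty}$. The right-hand side grows linearly in $Dz$. By interpolation, these solutions are bounded in each $W^{2,q}(\T)$, uniformly in $s$. The Leray--Schauder theorem in $\C^1(\T)$ and elliptic regularity give a smooth solution $z=z_\eps$ of \eqref{aux}, with $|z_\eps|\le C$.

\smallskip
\emph{Step 2: $|Dz_\eps|\le g+o(1)$ uniformly as $\eps\to0$.} Let $m$ be the maximum of $|Dz|/g_\eps$, and suppose that $m>1$. We compute at a maximum point, where we put $\ell=|Dz|=mg_\eps$. At that point $DQ=0$ and $S_\eps:D^2(|Dz|^2-m^2g_\eps^2)\le0$. Differentiating \eqref{aux}, and using $m\le\ell/\nu$, we get
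\[
a_*|D^2z|^2+Q\tanh t\;Dz\cdot DM+MQ(1-\tanh^2t)\,Dz\cdot Dt\le C\ell\,|D^2z|+C\ell^2 .
\]
We also have
\[
|D^2z|\ge cMQ|\tanh t|,\qquad Dz\cdot Dt\ge\frac{\ell^2}\eps\Big(1-\frac1m\Big),\qquad1+\frac{|DM|^2}{M^2}\le\frac{CM}{K\rho^2}.
\]
Hence, by Young's inequality,
\[
c(MQ\tanh t)^2+\frac{MQ\ell^2}\eps(1-\tanh^2t)\Big(1-\frac1m\Big)\le\frac{CM\ell^2}{K\rho^2}.
\]
We divide by $M\ell^2$. Since $Q\ge\max\{1,c\ell\}$ and $M\ge K/2$, we arrive at
\[
cK\tanh^2t+\frac1\eps(1-\tanh^2t)\Big(1-\frac1m\Big)\le\frac C{K\rho^2}.
\]
As $K\rho\ge C_*$, for large $C_*$ this implies $\tanh^2t\le\frac12$, and then $1-\frac1m\le C\eps/(K\rho^2)$. This proves the claim.

For small $\eps$ it follows that $1\le Q\le2$ in $\T$ and
\begin{equation}\label{auxdiv}
\dv(A_\eps Dz_\eps)=MQ\tanh t+E_\eps,\qquad|E_\eps|\le C,
\end{equation}
with $C$ independent of $K$. Increasing $C_*$, we may assume that $|E_\eps|+|H|\le K/4$ in $B_\rho(x_0)$.

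\smallskip
\emph{Step 3: passage to the limit.} Along a subsequence, $z_\eps$ converges uniformly to some $z_0$. Outside $\supp\eta$, equation \eqref{auxdiv} reads $KQ\tanh t=\eps(\dv(A_\eps Dz_\eps)-E_\eps)$, and this tends to zero in the sense of distributions. On the open sets $\{z_0>w\}$ and $\{z_0<w\}$, the function $\tanh t$ tends to $1$ and to $-1$, respectively. Therefore $z_0=w$ outside $\supp\eta$.

Take $\chi\in\C^\infty_0(B_\rho(x_0))$ with $0\le\chi\le1$ and $\chi=1$ in $B_{\rho/2}(x_0)$, and put $\zeta=z_\eps-w$. Then $\zeta D\chi\to0$ uniformly. By Step 2 and \eqref{lm2},
\[
\langle\lambda,\chi Dw\cdot D\zeta\rangle\le\big\langle\lambda,\chi(g^2-|Dw|^2)\big\rangle+o(1)=o(1).
\]
Testing \eqref{loceq} and \eqref{auxdiv} with $\chi\zeta$ and subtracting, we obtain
\[
a_*\int\chi|D\zeta|^2+\int\chi\,\zeta\,\big(MQ\tanh t+E_\eps+H\big)\le o(1).
\]
Since $|\zeta-\eps t|\le C\eps^2$ and $M\le K/\eps$, we may replace $\zeta$ by $\eps t$ in the second integral. The product $\eps t(MQ\tanh t+E_\eps+H)$ is nonnegative where $|t|\ge1$, and is at least $-\eps K/4$ elsewhere. Hence $Dz_\eps\to Dw$ in $L^2(B_{\rho/2}(x_0))^N$. In $B_{\rho/4}(x_0)$ we have $M\le K$, so \eqref{auxdiv} gives $|\dv(ADw)|\le3K$ there. This is \eqref{divest}.

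\smallskip
\emph{Step 4: conclusion.} As $A$ is Lipschitz, the interior $W^{2,q}$ theory \cite[Chapters 8 and 9]{GT} gives $w\in W^{2,q}_{loc}(\Omega)$ for all $q<\infty$. Thus $Dw$ is bounded in $\R^N$ and locally H\"older continuous in $\Omega$, with any exponent less than $1$. By \eqref{L}, $L(Dw)$ is locally H\"older continuous in $\Omega$, with any exponent less than $1-\alpha=\sigma$. It coincides with the distribution $D(Lw)=Du$.
\end{proof}

\section{Existence and uniqueness of integrable Lagrange multipliers}\label{s3}

By Theorem \ref{reg}, the coincidence set
\[
P=\{x\in\Omega:|Dw(x)|=g(x)\}
\]
is relatively closed in $\Omega$, and $e=Dw/g$ is a continuous unit vector field on it. A \emph{ray} is a $\C^1$ curve $X:[a,b]\to P$ with $X'=e(X)$. Along a ray $w$ increases at the rate $g\ge\nu$. By \eqref{basic}, the lengths of all rays are bounded by a constant $T$ independent of $f$.

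\begin{lemma}\label{mono}
We have $e\cdot Du\ge c_0$ in $P$.
\end{lemma}
\begin{proof}
Fix $x\in P$. The function $\psi(y)=g(y)-e(x)\cdot Dw(y)$ satisfies the assumptions in \eqref{mp}. Hence $e(x)\cdot Du(x)=Lg(x)-L\psi(x)\ge-c_0+2c_0$.
\end{proof}

\begin{lemma}\label{lip}
There is a constant $k_0$, independent of $f$, such that any two rays $X_1$, $X_2$ defined in $[-\ell,t]$, with $\ell,t>0$, satisfy
\[
|X_1(t)-X_2(t)|\le\Big(1+\frac t\ell\Big)^{k_0}|X_1(0)-X_2(0)| .
\]
The same holds for rays run backwards.
\end{lemma}
\begin{proof}
Let $X:[-\ell,0]\to P$ be a ray ending at $x$. We claim that
\begin{equation}\label{semi}
w(x+y)\le w(x)+Dw(x)\cdot y+\frac C\ell|y|^2,\qquad\forall y\in\R^N .
\end{equation}
For $|y|>\ell$ this holds because $w$ is Lipschitz. For $|y|\le\ell$, the constraint $|Dw|\le g$ and the continuity of $g$ give
\[
w(x+y)-w(X(-\ell))\le\int_{-\ell}^0g\Big(X(s)+\frac{\ell+s}\ell\,y\Big)\Big|X'(s)+\frac y\ell\Big|\,ds,
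\]
with equality for $y=0$. We now use $g\in W^{2,\infty}(\R^N)$, $\ell\le T$ and
\[
\Big|X'+\frac y\ell\Big|\le1+\frac{X'\cdot y}\ell+\frac{|y|^2}{2\ell^2}.
\]
We obtain \eqref{semi} with some vector in place of $Dw(x)$. That vector is $Dw(x)$, since $w$ is differentiable at $x$.

If $x_1$ and $x_2$ are end points of rays of length $\ell$, we add the two inequalities \eqref{semi} and get $(Dw(x_1)-Dw(x_2))\cdot(x_1-x_2)\le C|x_1-x_2|^2/\ell$. As $1/g$ is Lipschitz and $\ell\le T$, this implies
\[
\big(e(x_1)-e(x_2)\big)\cdot(x_1-x_2)\le\frac{k_0}\ell|x_1-x_2|^2 .
\]
Hence $\frac d{ds}|X_1-X_2|^2\le\frac{2k_0}{\ell+s}|X_1-X_2|^2$ for $0\le s\le t$, and we integrate. For the last statement we replace $w$ by $-w$.
\end{proof}

The restriction of $\lambda$ to the continuous functions with compact support in $\Omega$ is a finite nonnegative Radon measure $\widehat\lambda$ in $\Omega$. By Proposition \ref{layer},
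\begin{equation}\label{rep}
\langle\lambda,\varphi\rangle=\int_\Omega\varphi\,d\widehat\lambda\qquad\text{for every $\varphi\in L^\infty(\R^N)$ which is continuous in $\Omega$}.
\end{equation}
The choice $\varphi=g-|Dw|$ shows that $\widehat\lambda$ is concentrated on $P$. By Lemma \ref{local} and Theorem \ref{reg},
\begin{equation}\label{transport}
-\dv(\widehat\lambda Dw)=F\ \text{ in }\Omega,\qquad F=H+\dv(ADw),\qquad|F|\le Cm_f\,d^{-N-1}.
\end{equation}

We shall use the decomposition theorem of Smirnov \cite[Theorem C]{Smi}, in the form given in \cite{PS}. Let $\mu$ be a finite vector measure in $\R^N$ whose divergence is a finite measure. Assume that $\mu$ is \emph{acyclic}: if $0\le\vartheta\le1$ and $\dv(\vartheta\mu)=0$, then $\vartheta\mu=0$. Then there is a finite measure $\pi$ on the set of Lipschitz arcs $X:[0,l_X]\to\R^N$, parametrised by arc length, such that
\begin{equation}\label{smirnov}
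\int\Phi\cdot d\mu=\int\!\!\int_0^{l_X}\Phi(X)\cdot X'\,ds\,d\pi,\qquad\int\varphi\,d|\mu|=\int\!\!\int_0^{l_X}\varphi(X)\,ds\,d\pi
\end{equation}
for bounded Borel $\Phi$ and $\varphi$. Moreover, the images of $\pi$ under $X\mapsto X(0)$ and $X\mapsto X(l_X)$ are $(\dv\mu)^+$ and $(\dv\mu)^-$.

\begin{prop}\label{ac}
The measure $\widehat\lambda$ is absolutely continuous. Its density is at most $Cm_f\,d^{-k}$, where $k=\frac{N+1}\sigma+Nk_0$.
\end{prop}
\begin{proof}
Let $\rho>0$ and let $E\subset\Omega_\rho$ be compact. Consider a ray passing through a point $x\in E$. If $u(x)\ge0$, then after a further length $t$ we have $u\ge c_0t$, by Lemma \ref{mono}. By \eqref{basic}, at that point $d\ge\max\{\rho-t,c\,t^{1/\sigma}\}$. If $u(x)\le0$, the same is true backwards. So there is $\delta=c\rho^{1/\sigma}\le\frac\rho2$ such that
\begin{equation}\label{oneend}
\text{every ray which meets $E$ has at least one extremity in $\Omega_\delta$.}
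\end{equation}

Take $\eta\in\C^\infty_0(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ near $\Omega_\delta$, and let $\mu=\eta\,Dw\,\widehat\lambda$. By \eqref{transport}, $\dv\mu$ is a finite measure, and on $\Omega_\delta$ it has a density bounded in modulus by $F_\delta=Cm_f\,\delta^{-N-1}$. If $0\le\vartheta\le1$ and $\dv(\vartheta\mu)=0$, testing with $w\in\C^1(\Omega)$ gives $\int\vartheta\eta g^2\,d\widehat\lambda=0$. Thus $\mu$ is acyclic, and we let $\pi$ be as in \eqref{smirnov}. The support of $\mu$ is a compact subset of $P$ and $\mu=e|\mu|$. It follows from \eqref{smirnov} that $\pi$-almost every arc is a ray. Also,
\begin{equation}\label{massE}
\nu\,\widehat\lambda(E)\le|\mu|(E)=\int\!\!\int_0^{l_X}\one_E(X(s))\,ds\,d\pi .
\end{equation}

Put $\Gamma=1+2T/\rho$. If $X$ is a ray, $X(s)\in E$ and $t=l_X-s$, then one of the following holds:
\[
\text{(a)}\quad X(l_X)\in\Omega_\delta\ \text{ and }\ t\le\Gamma s;\qquad\qquad\text{(b)}\quad X(0)\in\Omega_\delta\ \text{ and }\ s\le\Gamma t .
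\]
This is clear if both extremities are in $\Omega_\delta$. If $X(0)\notin\Omega_\delta$, then $s\ge\frac\rho2$, and (a) follows from \eqref{oneend} and $t\le T$. In the same way, (b) holds if $X(l_X)\notin\Omega_\delta$.

For $t>0$, let $E_t$ be the set of the points $Y(t)$, where $Y$ is a ray defined in $[-t/\Gamma,t]$ with $Y(0)\in E$. By Lemma \ref{lip}, $E_t$ is the image of a subset of $E$ under a map with Lipschitz constant $(1+\Gamma)^{k_0}$. So it is contained in a Borel set $E_t'$ with $|E'_t|\le(1+\Gamma)^{Nk_0}|E|$. In case (a) we have $X(l_X)\in E_t'\cap\Omega_\delta$. For fixed $t$, the $\pi$-measure of such arcs is at most
\[
(\dv\mu)^-(E'_t\cap\Omega_\delta)\le F_\delta(1+\Gamma)^{Nk_0}|E| .
\]
By Fubini's theorem, the contribution of case (a) to \eqref{massE} is at most $TF_\delta(1+\Gamma)^{Nk_0}|E|$. Case (b) is symmetric. Therefore $\widehat\lambda(E)\le Cm_f\,\rho^{-k}|E|$ for every compact set $E\subset\Omega_\rho$, which proves the proposition.
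\end{proof}

The next lemma is a version of the unique continuation theorem of M.~Riesz \cite{Rie} (see also \cite[Theorem 1.2]{GSU}). We include a short proof.

\begin{lemma}\label{ucp}
Let $\mu$ be a finite vector measure with compact support, which vanishes in an open ball $B$. If $\int D^\sigma v\cdot d\mu=0$ for all $v\in\C^\infty_0(B)$, then $\dv\mu=0$ in $\R^N$.
\end{lemma}
\begin{proof}
For $x\in B$ and $j=0,1,\ldots$, let $\Phi_j(x)=\int D_y\big(|x-y|^{\alpha-N-2j}\big)\cdot d\mu(y)$. By assumption $\Phi_0=0$. Since $\Delta\Phi_j=(\alpha-N-2j)(\alpha-2j-2)\Phi_{j+1}$, every $\Phi_j$ vanishes in $B$.

For fixed $x\in B$ and $y\in\supp\mu$, the quantity $s=|x-y|^{-2}$ stays in a compact subinterval of $(0,\infty)$. On that interval we approximate $s^{(\alpha-N)/2}\exp(-1/s)$ by polynomials in the $\C^1$ norm. We find that $\int D_y\exp(-|x-y|^2)\cdot d\mu(y)=0$. So the convolution of $\dv\mu$ with a Gaussian vanishes in $B$ and, being real analytic, in $\R^N$. The Fourier transform gives $\dv\mu=0$.
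\end{proof}

\begin{thm}\label{main}
Let $0<\sigma<1$, let $\Omega\subset\R^N$ be a bounded Lipschitz domain and assume \eqref{hyp}. Then problem \eqref{lm1}--\eqref{lm2} has a unique solution
\[
(\lambda,u)\in L^1(\R^N)\times\Upsilon^\sigma_\infty(\Omega).
\]
The function $\lambda$ vanishes outside $\Omega$ and satisfies \eqref{est}, with $p>1$, $k$ and $C$ independent of $f$. In particular, $\lambda\in L^p(\R^N)\cap L^\infty_{loc}(\Omega)$.

If $(\lambda',u)$ is any solution with $\lambda'\in L^\infty(\R^N)'$, then $\langle\lambda',\varphi\rangle=\int_\Omega\lambda\varphi$ for every $\varphi\in L^\infty(\R^N)$ which is continuous in $\Omega$.
\end{thm}
\begin{proof}
\emph{Existence.} Let $(\lambda',u)$ be any solution with $\lambda'\in L^\infty(\R^N)'$. There is one by \cite[Theorem 3.1]{RS}. Let $\lambda$ be the density of $\widehat{\lambda'}$, extended by zero. It is nonnegative and vanishes outside $P$, so \eqref{lm2} holds. Propositions \ref{ac} and \ref{layer} give the last two estimates in \eqref{est}. Hence
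\[
\int_{\Omega_{r/2}\setminus\Omega_r}\lambda^p\le Cm_f^p\,r^{\tau-k(p-1)}\log\tfrac1r .
\]
Taking $p=1+\frac\sigma{2k}$ and summing over dyadic values of $r$, we obtain the first one.

By \eqref{rep} and the continuity of $Dw$ in $\Omega$, equation \eqref{lm1} holds with $\lambda$ for $v\in\C^\infty_0(\Omega)$. A general $v\in\Upsilon^\sigma_\infty(\Omega)$ is the sum of the functions $\phi_jv$ and of a function with compact support in $\Omega$. By \eqref{leib}, all these functions have $\sigma$-gradients in $L^2\cap L^\infty$. By \eqref{cone}, $(\phi_jv)_{r\xi_j}$ has compact support in $\Omega$ for small $r>0$. Translations and mollifications commute with $D^\sigma$. So there are $v_n\in\C^\infty_0(\Omega)$ with $v_n\to v$ uniformly and $D^\sigma v_n\to D^\sigma v$ in $L^q(\R^N)^N$ for all $2\le q<\infty$. As $\lambda Dw\in L^p(\Omega)^N$ with $p>1$, we can pass to the limit in \eqref{lm1}.

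\smallskip
\emph{Uniqueness.} The function $u$ is unique because it solves \eqref{iv}. Let $\lambda_1,\lambda_2\in L^1(\R^N)$ be multipliers and let $\vartheta=\lambda_1-\lambda_2$. The previous results apply to both of them. So $\vartheta\in L^\infty_{loc}(\Omega)$ and $\vartheta=0$ a.e.\ outside $P$.

If $u\equiv0$, then $P$ is empty and $\vartheta=0$. Otherwise $|w|$ has a positive maximum at some point $x_0$. By \eqref{L}, $u(x_0)=Lw(x_0)\ne0$, so $x_0\in\Omega$ and $Dw(x_0)=0$. By continuity, some ball of $\Omega$ centred at $x_0$ does not meet $P$. We subtract the two equations \eqref{lm1} and apply Lemma \ref{ucp} to $\mu=\vartheta Dw\,dx$. This gives
\[
\dv(\vartheta Dw)=0 .
\]

Since $Dw\in W^{1,1}_{loc}(\Omega)^N$ and $\vartheta\in L^\infty_{loc}(\Omega)$, the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} shows that, for every $b\in\C^1(\R)$,
\[
\dv\big(b(\vartheta)Dw\big)=\big(b(\vartheta)-\vartheta b'(\vartheta)\big)\Delta w\quad\text{in }\Omega .
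\]
For $b(s)=\sqrt{s^2+\eps^2}$ we have $|b(s)-sb'(s)|\le\eps$. Letting $\eps\to0$, we get $\dv(|\vartheta|Dw)=0$ in $\Omega$. For $\delta>0$, the function $(u-\delta)^+-(u+\delta)^-$ is Lipschitz and has compact support in $\Omega$. We use it as a test function and apply Lemma \ref{mono}:
\[
0=\int_{\{|u|>\delta\}}|\vartheta|\,Dw\cdot Du\ge\nu c_0\int_{\{|u|>\delta\}}|\vartheta| .
\]
Thus $\vartheta=0$ a.e.\ in $\{u\ne0\}$. The set $P\cap\{u=0\}$ is negligible, because $Du\ne0$ in $P$. Hence $\lambda_1=\lambda_2$.

The last assertion now follows from \eqref{rep}, since the solution $\lambda'$ in the first part of the proof was arbitrary.
\end{proof}

\begin{rem}
The sign of $Lg$ was used only in Proposition \ref{ext} and Lemma \ref{mono}, and only in the form $Lg\ge-c_0$. The constant $c_0$ depends only on $N$, $\sigma$, $\Omega$, $\nu$ and $\|g\|_{L^\infty}$, and $|Lg|\le C\|g\|_{L^\infty}^\sigma\|Dg\|_{L^\infty}^\alpha$. So Theorems \ref{reg} and \ref{main} also hold for every threshold $g\in W^{2,\infty}(\R^N)$, $g\ge\nu$, for which $\|Dg\|_{L^\infty}$ is small enough in terms of those quantities.
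\end{rem}

\section{The degenerate and the quasi-variational problems}\label{s4}

For $A=0$, problem \eqref{lm} is the fractional Monge--Kantorovich system, which was solved with charges in \cite{ARS2}. The estimates \eqref{est} are linear in $f$, and this allows us to let the coercive term vanish.

\begin{thm}\label{mk}
Assume \eqref{hg} and \eqref{hf}. Then there exist $p>1$, $u\in\K_g^\sigma$ and a nonnegative function $\lambda\in L^p(\R^N)\cap L^\infty_{loc}(\Omega)$, vanishing outside $\Omega$, such that
\[
\int_\Omega\lambda D^\sigma u\cdot D^\sigma v=\int_\Omega fv,\quad\forall v\in\Upsilon^\sigma_\infty(\Omega),\qquad\lambda\big(g-|D^\sigma u|\big)=0\ \text{ a.e.}
\]
Moreover, \eqref{est} holds with $\|f\|_{\C^{0,\beta}(\overline\Omega)}$ in place of $m_f$.
\end{thm}
\begin{proof}
For $0<\delta<1$, let $(\lambda^\delta/\delta,u^\delta)$ be the solution given by Theorem \ref{main} for $A=I$ and the source $f/\delta$. Then
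\begin{equation}\label{delta}
\int_{\R^N}(\lambda^\delta+\delta)D^\sigma u^\delta\cdot D^\sigma v=\int_\Omega fv,\qquad\forall v\in\Upsilon^\sigma_\infty(\Omega),
\end{equation}
and $\lambda^\delta$ satisfies \eqref{est} with $\delta+\|f\|_{\C^{0,\beta}(\overline\Omega)}$ in place of $m_f$. By \eqref{basic}, the functions $u^\delta$ are bounded in $H^\sigma_0(\Omega)$.

Along a sequence $\delta\to0$, we have $u^\delta\rightharpoonup u\in\K_g^\sigma$ in $H^\sigma_0(\Omega)$, while $\lambda^\delta\rightharpoonup\lambda$ and $\lambda^\delta D^\sigma u^\delta\rightharpoonup\Lambda$ in $L^p(\Omega)$. The estimates pass to the limit, $|\Lambda|\le g\lambda$, and $\int_\Omega\Lambda\cdot D^\sigma v=\int_\Omega fv$ for all $v\in\Upsilon^\sigma_\infty(\Omega)$. Taking $v=u^\delta$ in \eqref{delta}, we find
\[
\int_\Omega\lambda g^2=\lim_{\delta\to0}\int_\Omega\lambda^\delta|D^\sigma u^\delta|^2=\int_\Omega fu=\int_\Omega\Lambda\cdot D^\sigma u\le\int_\Omega\lambda g|D^\sigma u|\le\int_\Omega\lambda g^2 .
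\]
Both inequalities are therefore equalities. This means that $|D^\sigma u|=g$ a.e.\ in $\{\lambda>0\}$ and that $\Lambda=\lambda D^\sigma u$.
\end{proof}

\begin{rem}
A solution $u$ of one of the quasi-variational inequalities of \cite[Section 4]{RS} solves \eqref{iv} with $g=G[u]$. If \eqref{hA} and \eqref{hf} hold and $G[u]$ satisfies \eqref{hg}, then $u$ has the regularity of Theorem \ref{reg} and a unique multiplier in $L^1(\R^N)$, which belongs to $L^p(\R^N)$ for some $p>1$. This applies to the operators with separated variables, in which $G[u]$ is a positive number depending on $u$ times a fixed function satisfying \eqref{hg}.
\end{rem}

\section{Singular and unbounded multipliers}\label{s5}

In this section $A=I$. The first example shows that the range of $\beta$ in Theorem \ref{main} is exact for $N\ge2$.

\begin{example}
\emph{Let $N\ge2$ and $g\equiv1$. In every bounded Lipschitz domain there is $f\in\C^{0,1-\sigma}(\overline\Omega)$ for which \eqref{lm} has no solution with $\lambda\in L^1(\R^N)$.}

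We may assume that $0\in\Omega$. We first construct $u\in\C^\infty_0(\Omega)$ such that $w=I_\alpha u$ satisfies $|Dw|\le1$, the set $P=\{|Dw|=1\}$ is a compact neighbourhood of $0$ contained in $\Omega$, and $Dw=e_1$ in $P$, where $e_1=(1,0,\ldots,0)$.

Take $a\in\C^\infty_0(\R)$ with $a(s)=s$ near $0$ and $-\frac12\le a'\le1$. Take a smooth function $b:\R^{N-1}\to[0,\frac\pi2]$, equal to $0$ near the origin and to $\frac\pi2$ outside a compact set, with $\|a\|_{L^\infty}|Db|\le\frac12$. The function $w_0(x)=a(x_1)\cos b(x_2,\ldots,x_N)$ satisfies
\[
|Dw_0|^2\le(a')^2\cos^2b+\tfrac14\sin^2b\le1 .
\]
Moreover, $|Dw_0|=1$ only where $Dw_0=e_1$, and this happens near $0$. These properties are preserved by the scaling $w_0\mapsto sw_0(\cdot/s)$. So we may assume that $w_0\in\C^\infty_0(B_r)$, with $r$ small, and then $|w_0|\le r$.

Fix $\chi\in\C^\infty_0(\Omega)$, equal to $1$ near $0$ and independent of $r$. Let $\chi_r\in\C^\infty_0(B_{2r})$ satisfy $0\le\chi_r\le1$, $\chi_r=1$ in $B_r$ and $|D\chi_r|\le C/r$. For an integrable function $\varphi$ supported in $B_{2r}$, all the derivatives of $(1-\chi)L\varphi$ are bounded by multiples of $\|\varphi\|_{L^1}(1+|x|)^{-N-\alpha}$. Hence $\mathcal T\varphi=I_\alpha((1-\chi)L\varphi)$ is smooth and $\|\mathcal T\varphi\|_{W^{1,\infty}}\le C\|\varphi\|_{L^1}$. For small $r$, the map $\psi\mapsto\mathcal T(\chi_r\psi-w_0)$ is a contraction of $L^\infty(\R^N)$. Its fixed point $\psi$ is smooth and $\|\psi\|_{W^{1,\infty}}\le Cr^{N+1}$. Put $\varphi=w_0-\chi_r\psi$ and $u=\chi L\varphi\in\C^\infty_0(\Omega)$. Then
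\[
w=I_\alpha u=\varphi-\mathcal T\varphi=w_0+(1-\chi_r)\psi .
\]
Thus $w=w_0$ in $B_r$, and $|Dw|\le Cr^N<1$ outside $B_r$, as required.

By \cite{Pir,Kah}, on any interval there is a nonconstant, nondecreasing, continuous function $Z$ with $Z'=0$ a.e.\ which is in the Zygmund class, that is, $|Z(s+h)+Z(s-h)-2Z(s)|\le C|h|$. So we can choose $Z$, and $0\le\phi\in\C^\infty_0(\R^N)$ supported in $P$, such that
\[
\overline\lambda=\phi\,\partial_2\big(Z(x_2)\big)
\]
is a nonzero singular measure. The Zygmund class is the Besov space $B^1_{\infty,\infty}$. Hence $\partial_1\overline\lambda=\partial_2(Z\partial_1\phi)-Z\partial_1\partial_2\phi$ is a compactly supported element of $B^0_{\infty,\infty}(\R^N)$. Its Riesz potential belongs to $B^\alpha_{\infty,\infty}(\R^N)=\C^{0,1-\sigma}(\R^N)$. We define $f=(-\Delta)^\sigma u-I_\alpha\partial_1\overline\lambda$, so that
\begin{equation}\label{sing}
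\int_{\R^N}e_1\cdot D^\sigma v\,d\overline\lambda+\int_{\R^N}D^\sigma u\cdot D^\sigma v=\int_{\R^N}fv,\qquad\forall v\in\C^\infty_0(\R^N).
\end{equation}
If $v_\eps$ is a mollification of $v\in\K_1^\sigma$, then $\int e_1\cdot D^\sigma(v_\eps-u)\,d\overline\lambda\le0$. Testing \eqref{sing} with $v_\eps-u$ and letting $\eps\to0$, we see that $u$ solves \eqref{iv}.

Suppose that $\lambda\in L^1(\R^N)$ is a multiplier. It vanishes outside $P$. By \eqref{lm1} and \eqref{sing}, Lemma \ref{ucp} applies to $\mu=(\lambda\,dx-\overline\lambda)e_1$, with any ball contained in $\Omega\setminus P$. So the compactly supported measure $\lambda\,dx-\overline\lambda$ does not depend on $x_1$, and it must be zero. This is impossible, because $\overline\lambda$ is singular.
\end{example}

\begin{example}
\emph{In every bounded Lipschitz domain there are $f\in\C^\infty(\overline\Omega)$ and a smooth positive threshold $g$, constant outside a ball, for which \eqref{lm} has no solution with $\lambda\in L^1(\R^N)$.}

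Let $0\le u\in\C^\infty_0(\Omega)$, $u\not\equiv0$. As $w=I_\alpha u$ is positive and tends to zero at infinity, there is $x_0\notin\overline\Omega$ with $Dw(x_0)\ne0$. Take $\phi\in\C^\infty_0(\{Dw\neq0\})$ with $0\le\phi\le1$ and $\phi(x_0)=1$, and put
\[
g=\phi\,\big(|Dw|+|x-x_0|^2\big)+(1-\phi)\big(1+\|Dw\|_{L^\infty}\big).
\]
Then $|Dw|\le g$, with equality only at $x_0$. Let
\[
f=(-\Delta)^\sigma u+f_0,\qquad f_0(y)=(\alpha-N)\gamma_{N,\alpha}\frac{Dw(x_0)\cdot(x_0-y)}{|x_0-y|^{N+\sigma+1}} .
\]
For $v\in\K^\sigma_g$, the function $D^\sigma v$ is continuous near $x_0$, and
\[
\int_\Omega f_0v=Dw(x_0)\cdot D^\sigma v(x_0)\le g(x_0)^2=\int_\Omega f_0u .
\]
So $u$ solves \eqref{iv}, and the Dirac mass at $x_0$ plays the role of the multiplier. An integrable multiplier would vanish a.e., by \eqref{lm2}. Then \eqref{lm1} would give $f_0=0$ in $\Omega$, which is false.
\end{example}

The last example shows that the boundedness theorem of \cite{Brezis} fails for every $\sigma<1$. It uses a nonconstant function whose $\sigma$-gradient vanishes in $\Omega$. Such functions were studied in \cite{KS2}.

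\begin{example}\label{ball}
\emph{Let $\Omega=B_1$ and $g\equiv1$, and let $f$ be a sufficiently large constant. Then the multiplier of Theorem \ref{main} satisfies, for small $r>0$,}
\begin{equation}\label{two}
c\,r^{\frac{1+\sigma}2}\le\int_{\{1-r<|x|<1\}}\lambda\le Cm_f\,r^{\frac{1+\sigma}2}\log\tfrac1r,\qquad\text{\emph{and}}\qquad\lambda\notin L^{\frac2{1-\sigma}}(B_1).
\end{equation}

Let $V(x)=(1-|x|^2)^{-\alpha/2}$ in $B_1$ and $V=0$ elsewhere. By a theorem of M.~Riesz \cite{Rie}, $W=I_\alpha V$ is constant in $B_1$. The integral of $V$ over any ball of radius $s$ is at most $Cs^{N-\alpha/2}$. A dyadic decomposition then shows that $W$ is continuous and that $|DW|\le Cd^{\frac\alpha2-1}$ outside $\overline{B_1}$. Also $|DW|\le C|x|^{-N-\sigma}$ for $|x|\ge2$, so the distributional gradient $DW$ is in $L^1(\R^N)^N$.

Let $v_r\in\C^\infty_0(B_1)$ be the mollification at scale $r$ of $V(\cdot/(1-2r))$. Then
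\[
D^\sigma v_r=0\ \text{ in }B_{1-3r},\qquad\|D^\sigma v_r\|_{L^\infty}\le C_1r^{\frac\alpha2-1},\qquad\|D^\sigma v_r\|_{L^1}\le C_1,
\]
where $C_1$ depends only on $N$ and $\sigma$. Since $\lambda=0$ outside $B_1$, equation \eqref{lm1} gives
\[
f\int_{B_1}v_r\le C_1+C_1r^{\frac\alpha2-1}\int_{\{1-3r<|x|<1\}}\lambda .
\]
As $r\to0$ we have $\int v_r\to\int V$. If $f\int V>C_1$, the lower bound in \eqref{two} follows, because $1-\frac\alpha2=\frac{1+\sigma}2$. The upper bound is contained in \eqref{est}. Finally, if $\lambda$ belonged to $L^{2/\alpha}(B_1)$, H\"older's inequality would show that the integral in \eqref{two} is $o(r^{1-\alpha/2})$.
\end{example}

\begin{rem}
Example \ref{ball} suggests that, in smooth domains, $\lambda\in L^p(\Omega)$ for all $p<\frac2{1-\sigma}$. We leave this question open, together with the uniqueness of the transport density in Theorem \ref{mk}.
\end{rem}

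\end{document}
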